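# A short proof of the large deviation principle for molecular motors with switching and homogenisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Della Corte and Kraaij proved a path large deviation principle for a diffusion with locally periodic drift and fast, position-dependent switching. Their proof uses nonlinear semigroups, a comparison principle for viscosity solutions, and control theory. We give a short direct proof in which both bounds come from one exponential estimate. Linear test functions give the upper bound, as usual. The test function $-K|x-\gamma_t|^2$ and Fenchel's inequality give the lower bound near an arbitrary path $\gamma$ of finite action, with no change of measure.

## 1. Introduction

### 1.1 The theorem

Let $E'=\mathbb T^d\times\{1,\dots,J\}$, with points $z=(y,i)$. For a function $u$ on $E'$ write $u_i=u(\cdot,i)$. We are given drifts $b_i:\mathbb R^d\times\mathbb T^d\to\mathbb R^d$ and rates $r_{ij}:\mathbb R^d\times\mathbb T^d\to[0,\infty)$ with the following properties.

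- **(A1)** The functions $b_i$ and $r_{ij}$ are continuous, and are Lipschitz in $y$ for each fixed $x$.
- **(A2)** For each $x$, the matrix $(\max_y r_{ij}(x,y))_{ij}$ is irreducible.
- **(A3)** There is a constant $C_0$ with $x\cdot b_i(x,y)\le C_0(1+|x|^2)$ for all $x,y,i$.

For $0<\varepsilon\le1$, let $(Y^\varepsilon,I^\varepsilon)$, with $Y^\varepsilon$ continuous and $I^\varepsilon$ càdlàg, solve the martingale problem for

$$
A_\varepsilon u(x,i)=\frac\varepsilon2\Delta u(x,i)+b_i\Big(x,\frac x\varepsilon\Big)\cdot\nabla u(x,i)+\frac1\varepsilon\sum_j r_{ij}\Big(x,\frac x\varepsilon\Big)\big[u(x,j)-u(x,i)\big].
$$

For $x,p\in\mathbb R^d$ define, on $E'$,

$$
\begin{aligned}
(L_{x,p}u)_i&=\tfrac12\Delta_yu_i+(p+b_i(x,y))\cdot\nabla_yu_i+\sum_jr_{ij}(x,y)(u_j-u_i),\\
V_{x,p}(y,i)&=\tfrac12|p|^2+p\cdot b_i(x,y).
\end{aligned}
$$

The Hamiltonian and the Lagrangian are

$$
\begin{aligned}
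\mathcal H(x,p)&=\sup_{\mu\in\mathcal P(E')}\Big[\int V_{x,p}\,d\mu+\inf_{\varphi\in C^2(E')}\int e^{-\varphi}L_{x,p}e^{\varphi}\,d\mu\Big],\\
\mathcal L(x,v)&=\sup_p\,[\,p\cdot v-\mathcal H(x,p)\,].
\end{aligned}\tag{1}
$$

**Theorem.** *Assume (A1)–(A3). Suppose that $Y^\varepsilon_0$ satisfies a large deviation principle (LDP) in $\mathbb R^d$ with speed $1/\varepsilon$ and good rate function $\mathcal I_0$. Then $Y^\varepsilon$ satisfies an LDP in $C([0,\infty);\mathbb R^d)$, for locally uniform convergence, with speed $1/\varepsilon$ and good rate function*

$$
\mathcal I(\gamma)=\mathcal I_0(\gamma_0)+\int_0^\infty\mathcal L(\gamma_t,\dot\gamma_t)\,dt
$$

*if $\gamma$ is locally absolutely continuous, and $\mathcal I(\gamma)=\infty$ otherwise.*

Nothing is assumed about $I^\varepsilon_0$. For smooth coefficients with $b_i=-\nabla\psi^i$, this is the main theorem of Della Corte and Kraaij [DK, Theorem 2.8]. Conditions (A2) and (A3) are their irreducibility and growth hypotheses, in the form in which their proof uses them. The appendix shows that the looser readings allowed by their wording would make the statement false.

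### 1.2 Previous work

Without switching, LDPs in this scaling were proved by Freidlin and Sowers [FS] for periodic coefficients, and by Dupuis and Spiliopoulos [DS] for bounded, locally periodic coefficients. The latter use weak convergence of controlled processes. Their lower bound requires regularity properties of the local rate function and the construction of nearly optimal controls. Fast switching without spatial oscillation is treated in [HMS, BDG].

Peletier and Schlottke [PS] combined switching and homogenisation on the torus, with no dependence on the slow variable $x$. The theorem on $\mathbb R^d$ with $x$-dependence is due to [DK], and I know of no other proof of it.

Both [PS] and [DK] use the method of Feng and Kurtz [FK]. In [DK], continuity of $\mathcal H$ is obtained from $\Gamma$-convergence of Donsker–Varadhan functionals. A comparison principle for a multivalued Hamilton–Jacobi operator is then proved through four auxiliary operators. The semigroup convergence theorem of [FK, Chapter 7] gives an LDP, and the control theory of [FK, Chapter 8] identifies its rate function.

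### 1.3 What is new

The contribution is a proof that needs none of those steps. It rests on two observations.

1. **The lower bound is a pathwise inequality (Section 4).** For $f(t,x)=-K|x-\gamma_t|^2$, Fenchel's inequality gives $-\partial_tf-\mathcal H(x,\nabla f)\le\mathcal L(x,\dot\gamma_t)$, whatever the value of $K$. For large $K$, the associated exponential martingale is negligible on paths that leave a tube around $\gamma$. Its mean is one, so enough paths must stay in the tube.
2. **Finitely many eigenfunctions suffice (Section 3).** The cell problem is linear, so its solutions can be glued by a partition of unity. We never need to know how they depend on $(x,p)$.

The proof also avoids the usual costs of a lower bound by tilting. It uses no ergodic theorem, no law of large numbers, no differentiability of $\mathcal H$, and no discretisation or smoothing of the path $\gamma$. As a by-product, the coefficients need only be continuous in $x$, the drift need not be a gradient, and uniqueness for the martingale problem is not needed.

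The other ingredients are classical. The corrector in Section 3 is a perturbed test function, as in [E, FK]. Lemma 1 is the Donsker–Varadhan formula [DV], which we reprove. Sections 5 and 6 are standard exponential Chebyshev arguments, the latter with the logarithmic containment function also used in [DK]. The quadratic penalty is borrowed from the doubling of variables for viscosity solutions [CL], and concave test functions also give lower bounds in Bryc's inverse Varadhan lemma [DZ, Section 4.4]. To my knowledge, the direct use of the penalty in Section 4 is new.

### 1.4 Standard tools

Besides basic functional analysis and stochastic calculus, we use four textbook facts. Fix $\alpha\in(0,1)$.

- **Schauder and Hopf** [GT, Chapters 3 and 6]. The operator $1-\frac12\Delta:C^{2,\alpha}(\mathbb T^d)\to C^\alpha(\mathbb T^d)$ is an isomorphism. If $0\le u\in C^2(\mathbb T^d)$ satisfies $-\frac12\Delta u-a\cdot\nabla u+cu\ge0$, with $a,c$ bounded and $c\ge0$, then $u>0$ everywhere or $u\equiv0$.
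- **Krein–Rutman** [D, Theorem 19.3]. If a compact operator on $C^\alpha(E')$ maps nonzero nonnegative functions to strictly positive ones, then it has a strictly positive eigenfunction with a positive eigenvalue.
- **Local bounds suffice** [DZ, Theorem 4.1.11 and Lemma 1.2.18]. Let $(X^\varepsilon)$ be exponentially tight in a Polish space. Suppose that, for every point $\gamma$, the lower and upper limits of $\varepsilon\log\mathbb P(\operatorname{dist}(X^\varepsilon,\gamma)<\delta)$ as $\varepsilon\to0$ both tend to $-\mathcal J(\gamma)$ as $\delta\to0$. Then the LDP holds with good rate function $\mathcal J$.
- **Dawson–Gärtner** [DZ, Theorem 4.6.1]. LDPs for the restrictions to $C([0,T];\mathbb R^d)$, $T\in\mathbb N$, with good rate functions $\mathcal J_T$, imply the LDP in $C([0,\infty);\mathbb R^d)$ with good rate function $\sup_T\mathcal J_T$.

We drop the superscript $\varepsilon$ from the process. By the martingale problem,

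$$
Y_t=Y_0+\int_0^tb_{I_s}(Y_s,Y_s/\varepsilon)\,ds+\sqrt\varepsilon\,B_t\tag{2}
$$

for a Brownian motion $B$. Let $u(t,x,i)=U(\xi_t,x,i)>0$, where $U$ is $C^2$ and $\xi$ is a deterministic, absolutely continuous path in a Euclidean space. By Itô's formula,

$$
M^u_t=\frac{u(t,Y_t,I_t)}{u(0,Y_0,I_0)}\exp\Big(-\int_0^t\frac{(\partial_s+A_\varepsilon)u}{u}(s,Y_s,I_s)\,ds\Big)\tag{3}
$$

is a positive local martingale with $M_0^u=1$.

## 2. The cell problem

Put $\Lambda_{x,p}=L_{x,p}+V_{x,p}$. Then (1) reads

$$
\mathcal H(x,p)=\sup_{\mu\in\mathcal P(E')}\ \inf_{0<u\in C^2(E')}\int\frac{\Lambda_{x,p}u}{u}\,d\mu .\tag{4}
$$

**Lemma 1.** *For each $(x,p)$ there is a strictly positive $g\in C^2(E')$ with $\Lambda_{x,p}g=\mathcal H(x,p)g$. For every strictly positive $u\in C^2(E')$,*

$$
\min_{E'}\frac{\Lambda_{x,p}u}{u}\le\mathcal H(x,p)\le\max_{E'}\frac{\Lambda_{x,p}u}{u}.\tag{5}
$$

*Proof.* We omit $x$ and $p$ from the notation.

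*Existence of an eigenfunction.* Fix $c>\max V$. If $(c-\Lambda)u\ge0$, then $u\ge0$, since at a negative minimum we would have $Lu\ge0$ and $(c-V)u<0$. In particular, $c-\Lambda:C^{2,\alpha}(E')\to C^\alpha(E')$ is injective. It differs from $1-\frac12\Delta$ by a compact operator, so it is invertible by the Fredholm alternative. Its inverse is compact as an operator on $C^\alpha(E')$.

Let $h\ge0$, $h\not\equiv0$, and $u=(c-\Lambda)^{-1}h$. Then $u\ge0$, $u\not\equiv0$, and

$$
-\tfrac12\Delta u_i-(p+b_i)\cdot\nabla u_i+\Big(c-V_i+\sum_jr_{ij}\Big)u_i=h_i+\sum_jr_{ij}u_j\ge0 .
$$

By Hopf's principle, each $u_i$ is strictly positive or identically zero. If $u_i\equiv0$ and $u_j>0$, the equation forces $r_{ij}(x,\cdot)\equiv0$. Hence $u>0$ by (A2). Krein–Rutman, applied to $(c-\Lambda)^{-1}$, gives $g>0$ in $C^{2,\alpha}(E')$ and $\lambda\in\mathbb R$ with $\Lambda g=\lambda g$.

*Identification of $\lambda$.* For $w\in C^2(E')$ put $Gw=g^{-1}(\Lambda-\lambda)(gw)$. Explicitly,

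$$
(Gw)_i=\tfrac12\Delta w_i+(p+b_i+\nabla\log g_i)\cdot\nabla w_i+\sum_jr_{ij}\frac{g_j}{g_i}(w_j-w_i).
$$

Thus $Gw\ge0$ at a minimum of $w$, and $Gw\le0$ at a maximum. Write a positive $u$ as $ge^w$. Using $e^s-1\ge s$, we get

$$
\frac{\Lambda u}{u}=\lambda+e^{-w}Ge^w\ge\lambda+Gw.\tag{6}
$$

Evaluating the equality at a maximum and at a minimum of $w$ proves (5) with $\lambda$ in place of $\mathcal H$.

Taking $u=g$ in (4) gives $\mathcal H\le\lambda$. For the converse, note that $\max Gw\ge0$ for every $w$. By Hahn–Banach, the zero functional on the range of $G$ extends to a linear functional $\mu$ on $C(E')$ with $\mu(h)\le\max h$. Then also $\mu(h)\ge\min h$, so $\mu$ is a probability measure. Integrating (6) against $\mu$ gives $\mathcal H\ge\lambda$. ∎

**Corollary 2.** *The functions $\mathcal H$ and $\mathcal L$ are continuous, and $\mathcal L\ge0$. With $\beta(x)=\max_{y,i}|b_i(x,y)|^2$,*

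$$
\tfrac14|p|^2-\beta(x)\le\mathcal H(x,p)\le|p|^2+\beta(x),\qquad
\tfrac14|v|^2-\beta(x)\le\mathcal L(x,v)\le|v|^2+\beta(x).\tag{7}
$$

*Proof.* Let $g$ be an eigenfunction at $(x_0,p_0)$. As $(x,p)\to(x_0,p_0)$, the function $\Lambda_{x,p}g/g$ tends uniformly to $\mathcal H(x_0,p_0)$. So $\mathcal H$ is continuous by (5).

Taking $u=1$ in (5) gives $\min V_{x,p}\le\mathcal H(x,p)\le\max V_{x,p}$. This yields the bounds on $\mathcal H$, and hence those on $\mathcal L$. It also gives $\mathcal H(x,0)=0$, so $\mathcal L\ge0$. By (7), for $(x,v)$ in a bounded set the supremum defining $\mathcal L$ may be restricted to a fixed compact set of $p$. So $\mathcal L$ is continuous. ∎

## 3. The exponential estimate

In Sections 3–5, fix $T>0$ and $\gamma\in C([0,T];\mathbb R^d)$. Write $\|\cdot\|$ for the supremum norm on $[0,T]$. For $\delta>0$ put

$$
N_\delta=\{\|Y-\gamma\|<\delta\},\qquad \tau=T\wedge\inf\{t\in[0,T]:|Y_t-\gamma_t|\ge\delta\}.
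$$

On $N_\delta$ we have $\tau=T$. Off $N_\delta$ we have $|Y_\tau-\gamma_\tau|\ge\delta$.

A *test function* is a function $f(t,x)=a_t+q_t\cdot x-K|x|^2$, where $a$ and $q$ are absolutely continuous on $[0,T]$ and $K$ is a constant. Define

$$
\Phi_f=f(\tau,Y_\tau)-f(0,Y_0)-\int_0^\tau\big[\partial_tf(t,Y_t)+\mathcal H(Y_t,\nabla f(t,Y_t))\big]\,dt .
$$

**Lemma 3.** *Fix $\delta$ and $f$. There are numbers $\theta_\varepsilon\to0$ such that, for every event $D$ determined by $Y_0$,*

$$
e^{-\theta_\varepsilon/\varepsilon}\,\mathbb P(D)\le\mathbb E\big[e^{\Phi_f/\varepsilon}\,1_D\big]\le e^{\theta_\varepsilon/\varepsilon}\,\mathbb P(D).\tag{8}
$$

*Proof.* Let $Q=\{(t,x):0\le t\le T,\ |x-\gamma_t|\le\delta\}$, a compact set. Write $p=\nabla f(t,x)$, which is continuous in $(t,x)$. Fix $\eta>0$.

By Lemma 1 and continuity, each point of $Q$ has a neighbourhood in $Q$ on which one fixed positive $g\in C^2(E')$ satisfies

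$$
|\Lambda_{x,p}g-\mathcal H(x,p)g|\le\eta g\quad\text{on }E'.\tag{9}
$$

Cover $Q$ by finitely many such neighbourhoods, with functions $g^1,\dots,g^m$. Take a subordinate smooth partition of unity $(\chi_k)$, and set

$$
g(t,x,z)=\sum_k\chi_k(t,x)\,g^k(z)
$$

for $(t,x)$ near $Q$, extended as a positive $C^2$ function elsewhere. The operator $\Lambda_{x,p}$ is linear and acts only on $z$. Therefore $g(t,x,\cdot)$ satisfies (9) for every $(t,x)\in Q$.

Let $u(t,x,i)=e^{f(t,x)/\varepsilon}g(t,x,x/\varepsilon,i)$. The chain rule gives

$$
\varepsilon\frac{(\partial_t+A_\varepsilon)u}{u}=\partial_tf+\frac{\Lambda_{x,p}g}{g}+\varepsilon R_\varepsilon,
$$

where the right side is evaluated at $y=x/\varepsilon$ and

$$
R_\varepsilon=\tfrac12\Delta f+\frac{\partial_tg+(p+b_i)\cdot\nabla_xg+\nabla_x\cdot\nabla_yg+\frac\varepsilon2\Delta_xg}{g}.
$$

Both $R_\varepsilon$ and $\log g$ are bounded on $Q\times E'$, uniformly in $\varepsilon\le1$. Either $\tau=0$, in which case $M^u_\tau=1$ and $\Phi_f=0$, or $(t,Y_t)\in Q$ for all $t\le\tau$. In both cases (3) and (9) give

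$$
|\varepsilon\log M^u_\tau-\Phi_f|\le\eta T+C_\eta\varepsilon,
$$

with a deterministic constant $C_\eta$.

On $Q$, $|\partial_tf|$ is bounded by an integrable function of $t$. So, for fixed $\varepsilon$, the local martingale $M^u_{t\wedge\tau}$ is bounded, and $\mathbb E[M^u_\tau1_D]=\mathbb P(D)$. This proves (8) with $\theta_\varepsilon=\inf_{\eta>0}(\eta T+C_\eta\varepsilon)$, which tends to zero. ∎

## 4. The lower bound

Put $S_T(\gamma)=\int_0^T\mathcal L(\gamma_t,\dot\gamma_t)\,dt$ if $\gamma$ is absolutely continuous, and $S_T(\gamma)=\infty$ otherwise.

**Proposition 4.** $\displaystyle\lim_{\delta\to0}\liminf_{\varepsilon\to0}\varepsilon\log\mathbb P(N_\delta)\ge-\mathcal I_0(\gamma_0)-S_T(\gamma).$

*Proof.* We may assume that the right side is finite. Then $\dot\gamma\in L^2$ by (7). By Corollary 2 and dominated convergence,

$$
S^\delta:=\int_0^T\max_{|x-\gamma_t|\le\delta}\mathcal L(x,\dot\gamma_t)\,dt
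$$

is finite and tends to $S_T(\gamma)$ as $\delta\to0$.

Take the test function $f(t,x)=-K|x-\gamma_t|^2$, with $K>0$. Since $\partial_tf=-\nabla f\cdot\dot\gamma_t$, the definition of $\mathcal L$ gives

$$
-\partial_tf-\mathcal H(x,\nabla f)=\nabla f\cdot\dot\gamma_t-\mathcal H(x,\nabla f)\le\mathcal L(x,\dot\gamma_t).
$$

As $\mathcal L\ge0$, it follows that

$$
\Phi_f\le K|Y_0-\gamma_0|^2-K|Y_\tau-\gamma_\tau|^2+S^\delta .
$$

Apply the left inequality of (8) with $D=\{|Y_0-\gamma_0|<\rho\}$, and split the expectation according to whether $N_\delta$ occurs:

$$
e^{-\theta_\varepsilon/\varepsilon}\,\mathbb P(D)\le e^{(K\rho^2+S^\delta)/\varepsilon}\Big(\mathbb P(N_\delta)+e^{-K\delta^2/\varepsilon}\Big).
$$

The LDP for $Y_0$ now yields

$$
-\mathcal I_0(\gamma_0)-K\rho^2-S^\delta\le\max\Big\{\liminf_{\varepsilon\to0}\varepsilon\log\mathbb P(N_\delta),\ -K\delta^2\Big\}.
$$

Let $\rho\to0$, then $K\to\infty$, and finally $\delta\to0$. ∎

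## 5. The upper bound

**Proposition 5.** $\displaystyle\lim_{\delta\to0}\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P(N_\delta)\le-\mathcal I_0(\gamma_0)-S_T(\gamma).$

*Proof.* Take $f(t,x)=q_t\cdot x$ with $q\in C^1([0,T];\mathbb R^d)$. On $N_\delta$ we have $\Phi_f=\Gamma_q(Y)$, where

$$
\Gamma_q(\xi)=q_T\cdot\xi_T-q_0\cdot\xi_0-\int_0^T\big[\dot q_t\cdot\xi_t+\mathcal H(\xi_t,q_t)\big]\,dt .
$$

The right inequality of (8), with $D=\{|Y_0-\gamma_0|\le\delta\}\supset N_\delta$, gives

$$
\varepsilon\log\mathbb P(N_\delta)\le\theta_\varepsilon+\varepsilon\log\mathbb P(D)-\inf_{\|\xi-\gamma\|<\delta}\Gamma_q(\xi).
$$

The functional $\Gamma_q$ is continuous, and $\mathcal I_0$ is lower semicontinuous. By the LDP for $Y_0$, the limit in the proposition is therefore at most $-\mathcal I_0(\gamma_0)-\Gamma_q(\gamma)$. It remains to show that

$$
s:=\sup_{q\in C^1}\Gamma_q(\gamma)\ge S_T(\gamma).
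$$

Assume $s<\infty$. By (7), the linear functional

$$
\ell(q)=q_T\cdot\gamma_T-q_0\cdot\gamma_0-\int_0^T\dot q_t\cdot\gamma_t\,dt
$$

satisfies $\ell(q)\le s+\int_0^T(|q_t|^2+\beta(\gamma_t))\,dt$. Hence it is bounded for the $L^2$ norm. By the Riesz representation theorem, $\gamma$ has a weak derivative in $L^2$, and so is absolutely continuous. Integration by parts gives

$$
\int_0^T\big[q_t\cdot\dot\gamma_t-\mathcal H(\gamma_t,q_t)\big]\,dt\le s\tag{10}
$$

for $q\in C^1$. Every bounded measurable $q$ is an almost everywhere limit of uniformly bounded $C^1$ functions, so (10) holds for such $q$ too.

Let $p_1=0,p_2,p_3,\dots$ be dense in $\mathbb R^d$. Choose $q_t$ to be the first maximiser of $p\cdot\dot\gamma_t-\mathcal H(\gamma_t,p)$ among $p_1,\dots,p_n$. The integrand in (10) is then nonnegative, and it increases to $\mathcal L(\gamma_t,\dot\gamma_t)$ as $n\to\infty$. Monotone convergence gives $S_T(\gamma)\le s$. ∎

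## 6. Exponential tightness and conclusion

**Proposition 6.** *The family $(Y^\varepsilon)$ is exponentially tight in $C([0,T];\mathbb R^d)$.*

*Proof.* Let $W(x)=\log(1+|x|^2)$ and $u=e^{W/\varepsilon}$. By (A3),

$$
\varepsilon\frac{A_\varepsilon u}{u}=b_i\cdot\nabla W+\tfrac12|\nabla W|^2+\tfrac\varepsilon2\Delta W\le C_1:=2C_0+\tfrac12+d .
$$

Fix $a>0$. The maximal inequality for the positive supermartingale $M^u$ gives

$$
\mathbb P\Big(\sup_{t\le T}W(Y_t)>W(Y_0)+C_1T+a\Big)\le e^{-a/\varepsilon}.
$$

The rate function $\mathcal I_0$ is good, and the $\frac14$-Hölder seminorm $[B]$ of Brownian motion on $[0,T]$ has Gaussian tails by Fernique's theorem. So, for $n$ large enough,

$$
\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P(|Y_0|\ge n)\le-a,\qquad
\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P(\sqrt\varepsilon\,[B]\ge n)\le-a .
$$

Outside these three events, $\|Y\|$ is bounded by a constant independent of $\varepsilon$. The same is then true of the drift in (2), and hence of the $\frac14$-Hölder norm of $Y$. By Arzelà–Ascoli, $Y$ then lies in a fixed compact set. ∎

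**Proof of the Theorem.** Since local bounds suffice, Propositions 4–6 give the LDP in $C([0,T];\mathbb R^d)$ with good rate function $\mathcal I_0(\gamma_0)+S_T(\gamma)$, for every $T$. The Dawson–Gärtner theorem gives the LDP in $C([0,\infty);\mathbb R^d)$ with good rate function $\mathcal I_0(\gamma_0)+\sup_TS_T(\gamma)$. Since $\mathcal L\ge0$, this equals $\mathcal I(\gamma)$. ∎

## Appendix. The hypotheses of [DK]

This appendix is not part of the proof. It checks that (A1)–(A3) give up nothing in [DK, Theorem 2.8].

The smoothness assumed there implies (A1). Periodicity of the rates in $y$ is implicit there, since $L_{x,p}$ acts on the torus. The other two hypotheses are worded loosely.

**Irreducibility.** Propositions 4.5 and A.1 of [DK] use irreducibility at each fixed $x$, which is (A2). Their Definition 2.4 could also be read as asking only that $(\sup_{x,y}r_{ij}(x,y))_{ij}$ be irreducible. Under that reading the statement fails.

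Take $d=1$, $J=2$, $\psi^1=-x$ and $\psi^2=0$. Let $r_{12}=r_{21}=r(x)\ge0$ be smooth and bounded, zero on $[-1,1]$, and not identically zero. Start at $Y_0=0$, $I_0=1$. Choosing Lebesgue measure on $\mathbb T\times\{2\}$ in (1) gives $\mathcal H(0,p)\ge p^2/2$. So the asserted rate of the zero path is at most $0$. But no switch occurs while $|Y|<1$, so

$$
\mathbb P\Big(\sup_{t\le2}|Y_t|<1\Big)\le\mathbb P(2+\sqrt\varepsilon B_2<1)\le e^{-1/(4\varepsilon)}.
$$

This contradicts the lower bound.

**Growth.** In [DK], $\psi^i$ is said to grow at most linearly in $x$. This is used, in their Lemma 4.13, to assert that

$$
\frac{|x|^2}{2(1+|x|^2)^2}-\frac{x\cdot\nabla\psi^i(x,y)}{1+|x|^2}
$$

is bounded above. That assertion is exactly (A3). It holds in particular when $|\nabla\psi^i|\le C(1+|x|)$.

A bound on the values of $\psi^i$ alone would not suffice. Take $d=1$, $J=3$, $Y_0=1$, and

$$
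\psi^j(x)=-\sin(x^3+2\pi j/3),\qquad r_{ij}(x)=2+\cos(x^3+2\pi j/3).
$$

The process does not explode, because the rates are bounded and a one-dimensional diffusion in a bounded potential is recurrent. The coefficients do not depend on $y$, so by (5), $\mathcal H(x,p)$ is the Perron eigenvalue of a $3\times3$ matrix. The switching chain at frozen $x$ has stationary law $\nu_j=r_{1j}(x)/6$, and first-order perturbation gives

$$
\partial_p\mathcal H(x,0)=\sum_j\nu_jb_j(x)=\tfrac34x^2 .
$$

A zero of $\mathcal I$ would thus solve $\dot\gamma=\frac34\gamma^2$, $\gamma_0=1$, on all of $[0,\infty)$, which is impossible. But the good rate function of an LDP always has a zero.

Finally, (A3) enters our proof only in Proposition 6. The theorem therefore holds under any other condition that ensures exponential tightness.
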